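\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\W}{\mathcal{W}}
\newcommand{\SR}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{expl}[theor]{Example}
\newtheorem{defin}[theor]{Definition}

\begin{document}
\title{Coxeter groups with Schubert varieties and the rigidity of the structure algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Coxeter groups whose Bruhat order is the closure order of the attracting cells of a $\CC^*$-action on a projective variety. They are those whose irreducible components are crystallographic or dihedral. In particular there is no such variety, smooth or singular, of type $H_3$ or $H_4$. This follows from a rigidity theorem: in the absence of dihedral components, the closure order alone forces a reflection representation into the equivariant cohomology, which is then a linear section of the structure algebra of a Bruhat graph. As an application we obtain Bruhat intervals which occur in no Kac--Moody Weyl group.
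\end{abstract}
\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials of a Weyl group describe the local intersection cohomology of Schubert varieties (cf. \cite{KL80}). The polynomials, and the Bruhat order on which they live, make sense for every Coxeter system $(\W,\SR)$. The varieties are known only when $\W$ is \emph{crystallographic}, that is, when the orders $m_{st}$ of the products of two distinct simple reflections lie in $\{2,3,4,6,\infty\}$. They are then supplied by a Kac--Moody group.

Much of the subject consists in building substitutes for the missing varieties. Braden and MacPherson computed intersection cohomology by sheaves on moment graphs in \cite{BM}, and Fiebig carried their construction over to arbitrary Coxeter groups in \cite{Fie}. In his theory the place of equivariant cohomology is taken by the structure algebra $\Z$ of the Bruhat graph. Lanini used its parabolic version in \cite{La} to categorify a parabolic Hecke module, with the stated purpose of covering the groups for which no geometry is at hand. Elias and Williamson proved in \cite{EW} that these substitutes even satisfy Hodge theory.

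This success raises the question of whether the varieties are really missing. The customary explanation is that a non-crystallographic group has no rational reflection representation. But this excludes only those varieties which come with a reflection representation, and taken as a general principle it is false. The Bruhat order of \emph{every} dihedral group is the closure order of the cells of a Schubert variety for affine $SL_2$. The question has been sharpened by the proof in \cite{OAI} that Kazhdan--Lusztig polynomials depend only on the abstract Bruhat interval. A variety with the right poset of cells, of whatever origin, is now a natural candidate for a geometric model.

We settle the question for varieties with a $\CC^*$-action. By a \emph{Bruhat variety} for a lower set $\Omega\subseteq\W$ we mean a projective variety with a linear action of $\CC^*$, having finitely many fixed points, whose attracting sets are affine spaces with closure order $\Omega$ (Definition \ref{def_var}). We do not ask for smoothness, for a larger torus, for finiteness of the set of invariant curves, for $\mathbb P^1$-fibrations, or for an action of $\W$ on anything.

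\vspace{3mm}
\textbf{Theorem \ref{thm_class}} \textit{All lower Bruhat intervals of $\W$ admit Bruhat varieties if and only if every irreducible component of $\W$ is crystallographic or dihedral. In particular there is no Bruhat variety for $H_3$ or $H_4$.}
\vspace{3mm}

The reason is that the reflection representation, which has not been assumed, is forced by the poset. From the equivariant cohomology in degree two we construct a Cartan matrix, and we prove that it governs the whole moment map (Theorem \ref{thm_rigid}). This determines the cohomology ring. Thus the structure algebra is the only possible source for the cohomology of a variety with this closure order.

\vspace{3mm}
\textbf{Theorem \ref{thm_ring}} \textit{Let $\W$ be finite, without dihedral components, and let $X$ be any Bruhat variety for $\W$. Then $H^*_{\CC^*}(X;\QQ)$ is the quotient of $\Z[\tau]$ by $|\SR|$ linear relations, where $\Z$ is the structure algebra attached to a rational Cartan matrix for $\W$.}
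\vspace{3mm}

Several earlier results are of a similar spirit. Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski characterised flag manifolds in \cite{OSWW}, starting from smooth $\mathbb P^1$-fibrations, each of which directly provides a reflection. Richmond and Slofstra recovered Cartan numbers from the cohomology of varieties already known to be Schubert varieties (cf. \cite{RS}). Dyer showed in \cite{Dy} that a Bruhat interval determines its Bruhat graph, though not the labels. Our non-existence statement is an analogue of the Feit--Higman theorem on finite buildings (cf. \cite{FH}) and of Perles' polytopes without rational realisation (cf. \cite{Gru}). It contrasts with the theorem of Gao and Gui that Bruhat intervals which are lattices are polytopal (cf. \cite{GG}).

Two of our tools are borrowed. The positive recursion for localisations in \S\ref{ssec_chev} is familiar from \cite{GT} and \cite{Kn}. Lemma \ref{lem_cube} is modelled on the principle, basic in the theory of nets of planar quadrilaterals, that seven vertices of a cube determine the eighth (cf. \cite{BS}).

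Here is an outline of the paper.

Section 2 fixes notation for reflection representations and recalls the structure algebra.

In Section 3 we extract from a Bruhat variety a combinatorial object, which we call a Chevalley system, and we state the main results.

Section 4 contains the proof of the rigidity theorem. The essential case is that of a dihedral subgroup, which is flexible in isolation and becomes rigid in the presence of one further generator.

In Section 5 we compute the cohomology ring.

In the last section we deduce the classification, and we show that every irreducible non-crystallographic group of rank at least three has Bruhat intervals which are isomorphic to no interval in a Kac--Moody Weyl group (Theorem \ref{thm_interval}).

\section{Reflection representations and the structure algebra}

Throughout, $(\W,\SR)$ is a Coxeter system of finite rank, with length function $\ell$ and Bruhat order $\leq$. We write $x\lessdot y$ if $y$ covers $x$. A \emph{dihedral component} is an irreducible component of rank two. Distinct $s,t\in\SR$ are \emph{neighbours} if $m_{st}\geq3$. A \emph{square} is an interval of length two. It has four elements $x\lessdot y,y'\lessdot z$. We use the subword, exchange and lifting properties freely (cf. \cite[Chapters 1 and 2]{BB}).

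We fix a subfield $k\subseteq\mathbb R$ and a $k$-vector space $V$ with basis $\{\al_s\}_{s\in\SR}$. We put $V_{st}=k\al_s+k\al_t$.

\subsection{Words}\label{ssec_words}
Let $(a_{st})_{s,t\in\SR}$ be any matrix over $k$ with $a_{ss}=2$. Define $\al_s^\vee\in V^*$ by $\al_s^\vee(\al_t)=a_{st}$, and let $s$ act on $V$ by $s(v)=v-\al_s^\vee(v)\al_s$. No braid relation is assumed yet, so for the moment it is words that act. The \emph{roots} of a word $\bw=s_1\cdots s_n$ are the vectors $\beta_j=s_1\cdots s_{j-1}(\al_{s_j})$. For $\lambda=(\lambda_s)\in k^\SR$ we set
\begin{equation*}
c_\bw(\lambda)=\sum_{j=1}^n\lambda_{s_j}\beta_j\in V .
\end{equation*}
This expression is unchanged when two adjacent equal letters are cancelled. Moreover, for words $\ba,\bb$ we have
\begin{equation}\label{eq_delete}
c_{\ba s\bb}(\lambda)-c_{\ba\bb}(\lambda)=\big(\lambda_s-\al_s^\vee(c_\bb(\lambda))\big)\,\ba(\al_s).
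\end{equation}
Deleting letters from right to left, we obtain the following.

\begin{lem}\label{lem_delete}
If $\bw'$ arises from $\bw$ by deleting the letters in a set $I$ of positions, then $c_\bw-c_{\bw'}$ takes its values in the span of the roots $\beta_i$ of $\bw$ with $i\in I$.
\end{lem}

\subsection{Cartan matrices}\label{ssec_cartan}
We call $(a_{st})$ a \emph{Cartan matrix for $\W$} if the following conditions hold for $s\neq t$:
\begin{itemize}
\item $a_{st}\leq0$, with equality if and only if $m_{st}=2$;
\item $a_{st}a_{ts}=4\cos^2(\pi/m_{st})$ if $m_{st}<\infty$, and $a_{st}a_{ts}\geq4$ if $m_{st}=\infty$.
\end{itemize}
In this case $V$ is a representation of $\W$. The coordinates of $w(\al_s)$ are non-negative if $ws>w$ and non-positive otherwise (cf. \cite{Vi}, \cite[\S\S4.1--4.2]{BB}). Together with the exchange property, this shows that a reflection $r\in\W$ is determined by the line $l(r)=(r-1)V$. If $y=rx$, we write $l(x,y)=l(r)$.

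The vector $c_\bw(\lambda)$ is the image of $0$ under the product, along $\bw$, of the affine reflections $v\mapsto s(v)+\lambda_s\al_s$. When $m_{st}<\infty$, the two affine reflections belonging to $s$ and $t$ have a common fixed point, so they satisfy the braid relation. Hence $c_\bw=c_w$ depends only on the element $w$ represented by $\bw$. By \eqref{eq_delete} and the strong exchange property, $c_{rx}-c_x$ takes its values in $l(r)$.

\begin{lem}\label{lem_span}
Let $(a_{st})$ be a Cartan matrix for $\W$, and let $w\in\W$. The span $U$ of the lines $l(y,w)$, $y\lessdot w$, contains $\al_s$ for every simple reflection $s\leq w$.
\end{lem}
\begin{proof}
The four reflections along the sides of a square generate a dihedral reflection subgroup (cf. \cite[Lemma 3.1]{Dy}). So the four lines lie in a plane, and this plane is spanned by the two distinct lines of the upper sides. Each cover $x\lessdot y$ with $y<w$ is a lower side of a square in $[e,w]$. Descending induction on $\ell(y)$ gives $l(x,y)\subseteq U$ for all covers in $[e,w]$, and in particular for $e\lessdot s$.
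\end{proof}

\subsection{The structure algebra}\label{ssec_Z}
We keep a Cartan matrix for $\W$. Let $S=k[\lambda_s\mid s\in\SR]$, with the variables in degree one. The group $\W$ acts on $k^\SR$ by $(w\lambda)_s=\lambda_s-\al_s^\vee(c_w(\lambda))$. The dual action on linear forms is the representation attached to the transposed Cartan matrix. For each reflection $r$, choose a linear form $r^\vee$ defining its fixed hyperplane. The \emph{Bruhat moment graph} has vertex set $\W$ and an edge with label $r^\vee$ between $w$ and $wr$. Its \emph{structure algebra} $\Z$ (cf. \cite{Fie}, \cite{La}) is spanned by the homogeneous families $(z_w)\in\prod_{w\in\W}S$ such that
\begin{equation*}
z_{wr}\equiv z_w \pmod{r^\vee}\qquad\text{for all $w\in\W$ and all reflections $r$.}
\end{equation*}
Write $c_w(\lambda)=\sum_s c^s_w(\lambda)\al_s$. By \eqref{eq_delete}, each $c^s=(c^s_w)_{w}$ is an element of $\Z$ of degree one.

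We recall that $\Z$ has an $S$-basis $\{\sigma^x\}_{x\in\W}$ with the following properties. The element $\sigma^x$ is homogeneous of degree $\ell(x)$, and $\sigma^e=1$. We have $\sigma^x_w=0$ unless $w\geq x$, and $\sigma^x_x$ is a non-zero multiple of $\prod_{xr<x}r^\vee$. This is the basis of Kostant and Kumar (cf. \cite{KK}, \cite[Chapter XI]{Ku}), given by the expansion $w^{-1}=\sum_x\sigma^x_w\partial_{x^{-1}}$ in products of divided difference operators. The construction uses only that these operators satisfy the braid relations up to non-zero scalars, so it applies to every Cartan matrix as above. Considering supports and degrees, we see that for $z\in\Z$ of degree one
\begin{equation}\label{eq_Zchev}
z\,\sigma^x\in z_x\sigma^x+\sum_{y\gtrdot x}k\,\sigma^y .
\end{equation}

\section{Bruhat varieties and statement of the main results}

\subsection{Bruhat varieties}
Let $T=\CC^*$.

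\begin{defin}\label{def_var}
Let $\Omega\subseteq\W$ be a finite lower set. A \emph{Bruhat variety} for $\Omega$ is a closed subvariety $X\subseteq\mathbb P^N_\CC$, possibly singular or reducible, which is stable under a linear action of $T$ and satisfies:
\begin{itemize}
\item[(BV1)] the fixed points $e_w$ of $X$ are indexed by $w\in\Omega$;
\item[(BV2)] each $C_w=\{a\in X\mid\lim_{t\to0}t\cdot a=e_w\}$ is isomorphic to an affine space;
\item[(BV3)] the closure of $C_w$ is $X_w=\bigcup_{x\leq w}C_x$.
\end{itemize}
\end{defin}

For smooth $X$, every action can be made linear, and (BV2) is automatic by \cite{BiB}.

\begin{expl}\label{ex_schubert}
Let $\W$ be the Weyl group of a Kac--Moody group. The Schubert variety $X_w$, with $T$ acting through a regular dominant cocharacter, is a Bruhat variety for $[e,w]$ (cf. \cite[Chapter VII]{Ku}). If $w$ has length $m$ in the infinite dihedral group, then $[e,w]$ is isomorphic to the Bruhat order of $I_2(m)$. Hence $I_2(m)$ has a Bruhat variety for every $m$.
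\end{expl}

\subsection{Chevalley systems}\label{ssec_chev}
Let $\Omega\subseteq\W$ be a lower set containing $\SR$, not necessarily finite.

\begin{defin}
A \emph{Chevalley system} on $\Omega$ over $k$ is a family of functions $\xi^x:\Omega\to k$, $x\in\Omega$, with the following properties, in which $F$ denotes the span of $1$ and the $\xi^s$, $s\in\SR$:
\begin{itemize}
\item[(CS1)] $\xi^e=1$, and $\xi^x(w)>0$ if $x\leq w$, while $\xi^x(w)=0$ otherwise;
\item[(CS2)] for $f\in F$, the product $f\xi^x$ is a linear combination of $\xi^x$ and the $\xi^y$ with $y\gtrdot x$;
\item[(CS3)] some $h\in F$ is strictly increasing for the Bruhat order.
\end{itemize}
Its \emph{moment map} is $p:\Omega\to V$, $p(w)=\sum_s\xi^s(w)\al_s$.
\end{defin}

Composition with $p$ identifies the affine functions on $V$ with $F$. Accordingly we also write $\xi^s$ for the coordinates on $V$. Evaluating (CS2) at $x$ and at its covers, we find
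\begin{equation}\label{eq_chev}
f\xi^x=f(x)\xi^x+\sum_{y\gtrdot x}\kappa_{xy}\big(f(y)-f(x)\big)\xi^y,\qquad \kappa_{xy}=\frac{\xi^x(y)}{\xi^y(y)}>0 .
\end{equation}
The \emph{Rees module} of the system is the graded module
\begin{equation*}
H(\xi)=\bigoplus_{x\in\Omega}k[\tau]\,\tau^{\ell(x)}\xi^x
\end{equation*}
of $k[\tau]$-valued functions on $\Omega$, where $\tau$ has degree one.

\begin{prop}\label{prop_geom}
A Bruhat variety $X$ for $\Omega$ determines a Chevalley system on $\Omega$ over $\QQ$. Restriction to the fixed points identifies $H_T^{2*}(X;\QQ)$ with $H(\xi)$.
\end{prop}
\begin{proof}
Write $e_w=[v]$, where $v$ has weight $n_w$. Choose a linear form $g$ with $g(v)=1$ which vanishes on the other weight spaces. The cell $C_w$ consists of the points of $X$ whose component of lowest weight is proportional to $v$. So $X_w$ lies in the projectivisation of the sum of $\CC v$ and the weight spaces of weight $>n_w$. It follows that $g$ vanishes on $X_w$ exactly along $X_w\setminus C_w$, and that $n_x>n_w$ for $x<w$. The divisor of $g$ on $X_w$ is therefore $\sum_{y\lessdot w}d_{yw}[X_y]$, with all $d_{yw}>0$. Since $C_e$ is a point, we get $\dim X_w=\ell(w)$.

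Write $H^*_T(\mathrm{pt};\QQ)=\QQ[\tau]$. As $X$ is paved by invariant affine spaces, $H^*_T(X;\QQ)$ is free over $\QQ[\tau]$, with a basis $\widetilde\xi^x\in H_T^{2\ell(x)}$ dual to the fundamental classes $[X_x]$ (cf. \cite[\S2]{Gra}). Restriction to the fixed points is injective by the localisation theorem. Define $\xi^x$ by $\widetilde\xi^x|_{e_w}=\xi^x(w)\tau^{\ell(x)}$. Clearly $\xi^e=1$. The class $\widetilde\xi^x$ restricts to zero on $X_w$ unless $x\leq w$. Thus $\xi^x(w)=0$ unless $x\leq w$, and injectivity gives $\xi^x(x)\neq0$.

For $f\in H^2_T(X;\QQ)$, the coefficient of $\widetilde\xi^y$ in $f\widetilde\xi^x$ is $\int_{X_y}f\widetilde\xi^x$. It vanishes unless $y\geq x$ and $\ell(y)\leq\ell(x)+1$. This is (CS2).

With the appropriate sign of $\tau$, the first Chern class of $\mathcal O(1)$ gives the function $h(w)=-n_w$. This proves (CS3). The formula for the divisor of $g$ now yields
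\begin{equation*}
\big(h(w)-h(x)\big)\xi^x(w)=\sum_{y\gtrdot x}d_{xy}\,\xi^y(w).
\end{equation*}
By descending induction on $x$, the number $\xi^x(w)$ is a positive multiple of $\xi^w(w)$ for all $x\leq w$. Since $\xi^e(w)=1$, we obtain (CS1).
\end{proof}

\subsection{The main results}

\begin{theor}\label{thm_class}
The following are equivalent:
\begin{enumerate}
\item for every $w\in\W$ there is a Bruhat variety for $[e,w]$;
\item every irreducible component of $\W$ is crystallographic or dihedral.
\end{enumerate}
In particular, a finite Coxeter group has a Bruhat variety if and only if it has no component of type $H_3$ or $H_4$.
\end{theor}

\begin{theor}[Rigidity]\label{thm_rigid}
Suppose that $\W$ has no dihedral component, and let $p$ be the moment map of a Chevalley system on $\W$ over $k$. Then there are a Cartan matrix for $\W$ over $k$ and an affine map $\mu=(\mu_s):V\to k^\SR$ with the following property. For every $w=s_1\cdots s_n\in\W$, the point $p(w)$ is the unique solution $v\in V$ of
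\begin{equation*}
v=\sum_{j=1}^n\mu_{s_j}(v)\,s_1\cdots s_{j-1}(\al_{s_j}).
\end{equation*}
\end{theor}

For a flag variety, with a suitable indexing of the cells, $\mu$ is a constant $\lambda$ and this is the familiar expansion of $\lambda-w\lambda$. Non-constant $\mu$ cannot be avoided. They appear as soon as the cells are relabelled by $w\mapsto w^{-1}$.

If $\mu_s=\theta_s+\sum_t\mu_{st}\xi^t$, we put $\widetilde\mu_s=\theta_s\tau+\sum_t\mu_{st}c^t\in\Z[\tau]$.

\begin{theor}\label{thm_ring}
In the situation of Theorem \ref{thm_rigid}, the Rees module $H(\xi)$ is closed under multiplication, and there is an isomorphism of graded $k[\tau]$-algebras
\begin{equation*}
\Z[\tau]\big/\big(\lambda_s-\widetilde\mu_s\mid s\in\SR\big)\ \cong\ H(\xi)
\end{equation*}
which sends $\sigma^x$ to a non-zero multiple of $\tau^{\ell(x)}\xi^x$. If $\W$ is finite and the system comes from a Bruhat variety $X$, this algebra is $H_T^*(X;\QQ)$.
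\end{theor}

\begin{rem}
Example \ref{ex_schubert} shows that dihedral components must be excluded from the last two theorems. The $T$-action is used in an essential way, and we make no claim about affine pavings which do not come from one. Nor do we classify Bruhat varieties up to isomorphism.
\end{rem}

\section{Proof of the rigidity theorem}\label{sec_proof}

The argument has four steps:
\begin{enumerate}
\item we show that $p$ maps each square into a plane (\S\ref{ssec_squares});
\item we read off a matrix $(a_{st})$ and the map $\mu$ from the elements of length at most three, and verify the formula for these elements (\S\ref{ssec_short});
\item we prove the formula on each dihedral subgroup by inserting a third generator into its words, and deduce that $(a_{st})$ is a Cartan matrix (\S\ref{ssec_dihedral});
\item we extend the formula to all of $\W$ (\S\ref{ssec_end}).
\end{enumerate}
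For later use we carry out the first three steps on a lower set. Fix $N\in\{3,4,\dots,\infty\}$, a lower set $\Omega$ containing all elements of length at most $N+1$, and a Chevalley system on $\Omega$ over $k$.

\subsection{Squares}\label{ssec_squares}

\begin{lem}\label{lem_square}
Let $x\lessdot y,y'\lessdot z$ be a square in $\Omega$. Each of the points $p(x),p(y),p(y'),p(z)$ is an affine combination of the other three.
\end{lem}
\begin{proof}
For $f,g\in F$, formula \eqref{eq_chev} shows that the coefficient of $\xi^z$ in $gf\xi^x$ is
\begin{equation*}
\sum_{u\in\{y,y'\}}\kappa_{xu}\kappa_{uz}\big(f(u)-f(x)\big)\big(g(z)-g(u)\big).
\end{equation*}
This is symmetric in $f$ and $g$. Since $p(z)\neq p(x)$ by (CS3), the symmetry means that
\begin{equation}\label{eq_square}
\kappa_{xy}\kappa_{yz}\big(p(y)-p(x)\big)+\kappa_{xy'}\kappa_{y'z}\big(p(y')-p(x)\big)\in k\big(p(z)-p(x)\big).
\end{equation}
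So we have a relation $b\,p(y)+(1-b)p(y')=a\,p(z)+(1-a)p(x)$ with $0<b<1$. Applying $h$ gives $0<a<1$. Thus all four coefficients are non-zero.
\end{proof}

Consequently, either all four points lie on a line, or no three of them do. In the second case we call the square \emph{proper}.

\begin{lem}\label{lem_proper}
For $s\neq t$, the map $p$ sends $\langle s,t\rangle\cap\Omega$ to $V_{st}$, and all squares in $\langle s,t\rangle\cap\Omega$ are proper.
\end{lem}
\begin{proof}
The first assertion follows from (CS1). For the second, let $x\lessdot y,y'\lessdot z$ be a square and use induction on $\ell(x)$. If $x=e$, then $p(e),p(s),p(t)$ are not collinear. Otherwise let $x'$ be the other element of $\langle s,t\rangle$ of length $\ell(x)$. If $p(y),p(y'),p(z)$ were on a line, then Lemma \ref{lem_square}, applied to $[x,z]$ and $[x',z]$, would put $p(x)$ and $p(x')$ on that line. But $x,x',y$ belong to a square whose minimum is shorter than $x$.
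\end{proof}

\subsection{Short words}\label{ssec_short}
Fix $s\in\SR$. By (CS1), the points $p(e)=0$, $p(s)$ and $p(ts)$ for $t\neq s$ form an affine basis of $V$. The same holds with $st$ in place of $ts$. Hence there are unique affine functions $R_s,L_s$, taking the value $1$ at the origin, such that
\begin{equation*}
R_s(p(s))=R_s(p(ts))=0,\qquad L_s(p(s))=L_s(p(st))=0\qquad\text{for all }t\neq s .
\end{equation*}
We have $R_s-L_s=\sum_{t\neq s}b_{st}\xi^t$ for certain $b_{st}\in k$, and $b_{st}=0$ precisely when $p(s),p(st),p(ts)$ are collinear. This is the case if $m_{st}=2$. It is not the case if $m_{st}\geq3$, because $[s,sts]$ is a proper square.

If $s$ has no neighbour, put $\theta_s=1$. Otherwise choose one neighbour $t$ of $s$, and define $\theta_s\neq0$ by
\begin{equation}\label{eq_theta}
\theta_sb_{st}=-\frac{\xi^s(sts)}{\xi^t(sts)} .
\end{equation}
Now set
\begin{equation*}
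a_{ss}=2,\qquad a_{sr}=\theta_sb_{sr}\quad(r\neq s),\qquad \mu_s=\xi^s+\theta_sR_s .
\end{equation*}
For $r\neq s$, we have $a_{sr}\neq0$ if and only if $r$ and $s$ are neighbours. We apply \S\ref{ssec_words} to this matrix, and attach to each word $\bw$ the affine map
\begin{equation*}
\varphi_\bw:V\to V,\qquad \varphi_\bw(v)=v-c_\bw(\mu(v)).
\end{equation*}

\begin{defin}
Let $\bw$ be a reduced word for $w\in\Omega$. Its \emph{defect} is $\delta(\bw)=\varphi_\bw(p(w))$. We call a word \emph{good} if it is a reduced word for an element of $\Omega$ and has defect zero.
\end{defin}

Let $\bw$ be a reduced word for an element of $\Omega$, with roots $\beta_j$. Suppose that deleting the $i$-th letter, the $j$-th letter, or both, gives reduced words. The four words then represent the elements of a square. By Lemma \ref{lem_delete}, their four maps $\varphi$ coincide modulo $k\beta_i+k\beta_j$. So Lemma \ref{lem_square} gives:
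\begin{equation}\label{eq_rule}
\text{if three of the four words are good, the defect of the fourth lies in }k\beta_i+k\beta_j .
\end{equation}
We use this rule both upwards and downwards.

\begin{lem}\label{lem_cube}
Let $\bw$ be a reduced word for an element of $\Omega$, and choose three positions whose roots are linearly independent. If all words obtained by deleting one or two of these three letters are good, then $\bw$ is good.
\end{lem}
\begin{proof}
By \eqref{eq_rule}, the defect lies in three planes whose intersection is zero.
\end{proof}

\begin{lem}\label{lem_descent}
Let $\bz$ be a reduced word in $s,t$ whose first and last roots $\gamma,\gamma'$ are linearly independent. Write $\bz=\ba\bb$ with $\ba,\bb$ non-empty, and let $\bw=\ba u\bb$, where $u\in\SR\setminus\{s,t\}$. Suppose that $\bw$ is good, as are the four words obtained from $\bw$ and $\bz$ by deleting the first or the last letter. Then $\bz$ is good.
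\end{lem}
\begin{proof}
The root $\beta=\ba(\al_u)$ of $\bw$ does not lie in $V_{st}$. The first root of $\bw$ is $\gamma$, and its last root lies in $\gamma'+k\beta$. Two applications of \eqref{eq_rule} show that $\delta(\bz)$ lies in $k\gamma+k\beta$ and in $k\gamma'+k\beta$. It also lies in $V_{st}$. Hence it lies in $k\gamma\cap k\gamma'=0$.
\end{proof}

\begin{prop}\label{prop_short}\leavevmode
\begin{enumerate}
\item All reduced words of length at most three are good.
\item If $s,t$ are neighbours and $u\neq s,t$, then $stus$ is good.
\item If $s,t$ are neighbours, then $a_{st}<0$.
\end{enumerate}
\end{prop}
\begin{proof}
The empty word is good, and $\delta(s)=-\theta_sR_s(p(s))\al_s=0$. For $v\in V_{st}$ we have
\begin{equation*}
\varphi_{st}(v)=(\xi^s-\mu_s+a_{st}\mu_t)(v)\,\al_s+(\xi^t-\mu_t)(v)\,\al_t .
\end{equation*}
At $p(st)$ both $R_t$ and $L_s$ vanish. This says that
\begin{equation}\label{eq_st}
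\mu_t=\xi^t,\qquad \mu_s=\xi^s+a_{st}\xi^t\qquad\text{at }p(st).
\end{equation}
So $st$ is good. The roots of a word consisting of three distinct letters are linearly independent, so such words are good by Lemma \ref{lem_cube}.

Next let $t$ be the neighbour of $s$ chosen in \eqref{eq_theta}. Put $a=a_{st}$ and $a'=a_{ts}$, and consider the quadratic function
\begin{equation*}
Q=a'\xi^s(\xi^s-\mu_s)+a\,\xi^t(\xi^t-\mu_t)+aa'\xi^s\xi^t .
\end{equation*}
It vanishes at $e,s,t$. It also vanishes at $st$ and $ts$, by \eqref{eq_st} and its analogue for $ts$. By (CS2), $Q$ is a linear combination of the $\xi^x$ with $\ell(x)\leq2$. So (CS1) shows that $Q$ vanishes on all of $\langle s,t\rangle\cap\Omega$. At $sts$ we have $\xi^s=-a\xi^t$ by \eqref{eq_theta}, and substituting gives
\begin{equation*}
0=Q=a\,\xi^t\cdot(\xi^t-\mu_t+a'\mu_s)\qquad\text{at }p(sts).
\end{equation*}
As $a\,\xi^t(sts)\neq0$, the last factor vanishes. On the other hand,
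\begin{equation}\label{eq_sts}
c_{sts}(\lambda)=(\lambda_t-a_{ts}\lambda_s)(\al_t-a_{st}\al_s),
\end{equation}
while $p(sts)=\xi^t(sts)(\al_t-a\al_s)$. Hence $sts$ is good.

Now suppose that $t$ is any neighbour of $s$ for which $sts$ is good, and let $u\neq s,t$. We apply Lemma \ref{lem_cube} to the positions $1,3,4$ of $stus$. The deletions are $tus$, $sts$, $stu$, $ts$, $tu$, $st$, and they are good. After applying $(st)^{-1}$, the three roots become
\begin{equation*}
-\al_s+a_{ts}\al_t,\qquad\al_u,\qquad\al_s-a_{us}\al_u .
\end{equation*}
These are independent because $a_{ts}\neq0$. So $stus$ is good.

If $u$ is also a neighbour of $s$, then the first and last roots of $sus$ are independent, since $a_{us}\neq0$. Lemma \ref{lem_descent}, with $t$ as the inserted letter, shows that $sus$ is good. Starting from the chosen neighbour we thus reach all neighbours of $s$. This proves (1), and then the preceding paragraph proves (2).

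Finally, (1) and \eqref{eq_sts} give $a_{st}=-\xi^s(sts)/\xi^t(sts)<0$ for all pairs of neighbours.
\end{proof}

We also need to know when $\varphi_\bw$ is bijective. This is clear for the empty word. It holds for $\varphi_s$, which is the identity modulo $k\al_s$ and takes the distinct values $-\theta_s\al_s$ and $0$ at the points $0$ and $p(s)$ of $k\al_s$.

\begin{lem}\label{lem_inj}
Let $\bw$ be a good word of length at least two. Let $\by$, $\by'$, $\bx$ be obtained from it by deleting the first letter, the last letter, and both. Suppose that $\by,\by'$ are good, that $\varphi_\by,\varphi_{\by'}$ are bijective, and that the square $[x,w]$ is proper. Then $\varphi_\bw$ is bijective.
\end{lem}
\begin{proof}
Write $B_\bw$ for the linear part of $\varphi_\bw$, and suppose $B_\bw v=0$. Let $\beta_1$ be the first root of $\bw$. By Lemma \ref{lem_delete}, both $B_\by v$ and $B_\by(p(w)-p(y))=\varphi_\by(p(w))$ lie in $k\beta_1$. Since $B_\by$ is bijective and $p(w)\neq p(y)$, the vector $v$ is a multiple of $p(w)-p(y)$. In the same way it is a multiple of $p(w)-p(y')$. The square is proper, so $v=0$.
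\end{proof}

\subsection{Dihedral subgroups}\label{ssec_dihedral}

\begin{prop}\label{prop_dihedral}
Let $s,t$ be neighbours in an irreducible component of rank at least three, and put $m=m_{st}$.
\begin{enumerate}
\item Every alternating word $\bz$ in $s,t$ of length at most $\min(m,N)$ is good, and $\varphi_\bz$ is bijective. If its length is at least two, its first and last roots are linearly independent.
\item If $m<\infty$ and $m\leq N$, then $a_{st}a_{ts}=4\cos^2(\pi/m)$.
\item If $m=N=\infty$, then $a_{st}a_{ts}\geq4$.
\end{enumerate}
\end{prop}
\begin{proof}
After interchanging $s$ and $t$ if necessary, we may choose a neighbour $u\neq s$ of $t$.

(1) We use induction on the length $n$ of $\bz$. The cases $n\leq1$ are known. Let $n\geq2$, and let $\by,\by',\bx$ be obtained from $\bz$ as in Lemma \ref{lem_inj}. The bijection $\varphi_\bx$ sends $p(x),p(y),p(y')$ into the span of the first and last roots of $\bz$. These points are not collinear, by Lemma \ref{lem_proper}, so the two roots are independent. By Lemma \ref{lem_inj}, it remains to show that $\bz$ is good. By Proposition \ref{prop_short} we may assume $n\geq4$.

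\emph{Claim.} Let $\ba$ be the empty word, $t$, or $st$, and let $\bb$ be an alternating word in $s,t$ of length less than $n$. If $\ba u\bb$ has length at most $n+1$, then it is good.

The only right descent of $\ba u$ is $u$, so $\ba u\bb$ is reduced. We prove the claim by induction on the length of this word.

If $\bb$ has at most one letter, Proposition \ref{prop_short} covers every case except $stut$. For this word we apply Lemma \ref{lem_cube} to the positions $1,2,4$. The deletions are reduced words of length at most three. The first two roots span $V_{st}$, and the fourth lies outside $V_{st}$ because $a_{ut}\neq0$.

If $\bb$ has at least two letters, we apply Lemma \ref{lem_cube} to the first letter of $\ba u\bb$ and to the first and last letters of $\bb$. The deletions are good by the two induction hypotheses. Apply $(\ba u)^{-1}$ to the three roots. The last two become the first and last roots of $\bb$, and so they span $V_{st}$. According as $\ba$ is empty, $t$, or $st$, the first one becomes $-\al_u$, $-u(\al_t)$, or $-ut(\al_s)$. The $\al_u$-coordinates of these vectors are
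\begin{equation*}
-1,\qquad a_{ut},\qquad a_{us}-a_{ut}a_{ts}.
\end{equation*}
All three are negative, by Proposition \ref{prop_short}(3). So the three roots are independent, and the claim follows.

Now $\bz$ begins with $t$ or with $st$. Write $\bz=\ba\bb$ accordingly. The claim provides the hypotheses of Lemma \ref{lem_descent} for $\bw=\ba u\bb$, so $\bz$ is good.

(2) and (3). Write $\sqrt{a_{st}a_{ts}}=2\cos\vartheta$, where $0<\vartheta<\pi/2$ if $a_{st}a_{ts}<4$, and $\vartheta\in i\mathbb R$ otherwise. Put $[j]=\sin(j\vartheta)/\sin\vartheta$, to be read as $j$ when $\vartheta=0$. Up to positive factors, the two coordinates of the $j$-th root of $tst\cdots$ are $[j]$ at $\al_t$ and $[j-1]$ at $\al_s$.

Let $\bz=tst\cdots t$ have length $2j+1\leq\min(m,N)$, with $j\geq1$. After deletion of its middle letter, it cancels to the empty word. By Lemma \ref{lem_delete} and (1), the point $p(z)$ is a multiple of the $(j+1)$-st root. Both coordinates of $p(z)$ are positive, so $[j][j+1]>0$. Starting from $[1]=1$, we get
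\begin{equation}\label{eq_positive}
[j]>0\qquad\text{for }1\leq j\leq\tfrac12\big(\min(m,N)+1\big).
\end{equation}
If $m=N=\infty$, this rules out $0<\vartheta<\pi/2$, which proves (3).

Suppose now that $m$ is finite and $m\leq N$. Let $\by=ts\cdots$ have $m-1$ letters, and let $r$ be the letter which continues it. Both $s\by$ and $\by r$ are good words for the longest element $w_0$ of $\langle s,t\rangle$. By Lemma \ref{lem_delete},
\begin{equation*}
\varphi_\by(p(w_0))\in k\al_s\cap k\,\by(\al_r).
\end{equation*}
This vector is non-zero, because $\varphi_\by$ is bijective and vanishes at $p(y)\neq p(w_0)$. Hence the $m$-th root of $tst\cdots$ is a multiple of $\al_s$, that is, $[m]=0$. So $\vartheta=\pi l/m$ for an integer $l$ with $0<l<m/2$. If $l\geq2$, the least $j$ with $j\vartheta\geq\pi$ satisfies $j\leq(m+1)/2$ and $[j]\leq0$. This contradicts \eqref{eq_positive}. Therefore $l=1$.
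\end{proof}

\subsection{End of the proof}\label{ssec_end}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
Take $\Omega=\W$ and $N=\infty$. By Propositions \ref{prop_short} and \ref{prop_dihedral}, $(a_{st})$ is a Cartan matrix for $\W$. By \S\ref{ssec_cartan}, the map $\varphi_w=\varphi_\bw$ and the defect $\delta(w)$ depend only on $w$.

We prove $\delta(w)=0$ by induction on $\ell(w)$. If $w$ involves at most two generators, this has been done. Suppose that it involves at least three. Let $s$ be the first letter of a reduced word for $w$, and let $y\lessdot w$ with $y\neq sw$. The lifting property gives a square $sy\lessdot y,sw\lessdot w$. Its four maps $\varphi$ coincide modulo $k\al_s+l(y,w)$. By Lemma \ref{lem_square} and induction,
\begin{equation*}
\delta(w)\in k\al_s+l(y,w).
\end{equation*}
By Lemma \ref{lem_span}, these planes are not all equal as $y$ varies. Hence $\delta(w)\in k\al_s=l(sw,w)$.

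Let $s'$ be the last letter of the same reduced word. The same argument, with the squares $ys'\lessdot y,ws'\lessdot w$, gives $\delta(w)\in l(ws',w)$. Here one uses that $l(ys',y)=k\,y(\al_{s'})$ is contained in $l(ws',w)+l(y,w)$. The elements $sw$ and $ws'$ are distinct, since they arise from one reduced word by deleting different letters. So the lines $l(sw,w)$ and $l(ws',w)$ are distinct, and $\delta(w)=0$.

It remains to see that every $\varphi_w$ is bijective. If $\varphi_x$ is bijective, then every square $x\lessdot y,y'\lessdot z$ is proper. Indeed, $\varphi_x$ sends $p(x)$ to zero, and it sends $p(y)$ and $p(y')$ to non-zero vectors on the distinct lines $l(x,y)$ and $l(x,y')$. Lemma \ref{lem_inj} and induction on length now show that all $\varphi_w$ are bijective and that all squares are proper.
\end{proof}

\section{The cohomology ring}

\begin{proof}[Proof of Theorem \ref{thm_ring}]
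Consider the homomorphism of graded $k[\tau]$-algebras from $\Z[\tau]$ to $k[\tau]$-valued functions on $\W$ which is given, for $z\in\Z$, by
\begin{equation*}
\mathrm{ev}(z)(w)=z_w\big(\tau\,\mu(p(w))\big).
\end{equation*}
By Theorem \ref{thm_rigid} we have $\mathrm{ev}(c^s)=\tau\xi^s$. So $\mathrm{ev}$ factors through the quotient $A$ of $\Z[\tau]$ by the relations $\lambda_s=\widetilde\mu_s$. We shall show that the $\sigma^x$ span $A$ over $k[\tau]$, and that $\mathrm{ev}(\sigma^x)$ is a non-zero multiple of $\tau^{\ell(x)}\xi^x$. The $\xi^x$ are linearly independent, so the theorem will follow.

Let $M:V\to k^\SR$ be the linear part of $\mu$. Multiply the relations by $\sigma^x$ and use \eqref{eq_Zchev}. This shows that, in $A$, each component of $(1-Mc_x)(\lambda)$ multiplies $\sigma^x$ into $k\tau\sigma^x+\sum_{y\gtrdot x}k\sigma^y$. The operator $1-c_xM$ is the linear part of $\varphi_x$, so it is invertible. Hence $1-Mc_x$ is invertible too, and
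\begin{equation}\label{eq_A}
\lambda_s\sigma^x,\ c^s\sigma^x\ \in\ k\tau\sigma^x+\sum_{y\gtrdot x}k\sigma^y\qquad\text{in }A .
\end{equation}
The $k[\tau]$-span of the $\sigma^x$ is therefore stable under $S$, so it equals $A$.

Write $\mathrm{ev}(\sigma^x)=\tau^{\ell(x)}\eta^x$. Then $\eta^e=1$, and $\eta^x(w)=0$ unless $w\geq x$. We claim that $\eta^x(x)\neq0$. Otherwise some $r^\vee$ with $xr<x$ would vanish at $\lambda=\mu(p(x))$. Then $c_{xr}(\lambda)=c_x(\lambda)=p(x)$, and the uniqueness in Theorem \ref{thm_rigid} would give $p(xr)=p(x)$. This contradicts (CS3).

By \eqref{eq_A}, the $\eta^x$ satisfy \eqref{eq_chev} for all $f\in F$, with the constants $\kappa'_{xy}=\eta^x(y)/\eta^y(y)$ in place of $\kappa_{xy}$. In particular
\begin{equation}\label{eq_eta}
\big(h(z)-h(x)\big)\eta^x(z)=\sum_{y\gtrdot x}\kappa'_{xy}\big(h(y)-h(x)\big)\eta^y(z).
\end{equation}
The derivation of \eqref{eq_square} did not use the signs of the $\kappa_{xy}$, so \eqref{eq_square} holds for $\kappa'$ as well.

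We rescale the $\sigma^z$, by induction on $\ell(z)\geq1$, so as to obtain $\kappa'=\kappa$. Suppose that this has been achieved for all covers whose top is shorter than $z$. Since all squares are proper, \eqref{eq_square} shows that $\kappa'_{yz}/\kappa_{yz}=\kappa'_{y'z}/\kappa_{y'z}$ whenever $y,y'$ are the middle elements of a square with top $z$. If $sz<z$, then every $y\lessdot z$ other than $sz$ lies in such a square with $sz$. Thus $\kappa'_{yz}=\varepsilon\kappa_{yz}$ for all $y\lessdot z$, with a single scalar $\varepsilon$. If $\varepsilon$ were zero, descending induction in \eqref{eq_eta} would give $\eta^x(z)=0$ for all $x<z$, contradicting $\eta^e=1$. So we may replace $\sigma^z$ by $\varepsilon\sigma^z$, and then $\kappa'_{yz}=\kappa_{yz}$.

Now $\eta$ and $\xi$ satisfy the same recursion \eqref{eq_eta}. Hence $\eta^x(z)/\eta^z(z)=\xi^x(z)/\xi^z(z)$ for all $x\leq z$. Taking $x=e$ gives $\eta^z(z)=\xi^z(z)$, and so $\eta=\xi$.
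\end{proof}

For finite $\W$ we identify $V$ with $k^\SR$ by means of the $\al_s^\vee$, so that $c_w(\lambda)=\lambda-w\lambda$. Let $f_1,\dots,f_n$ be basic invariants of $\W$. Borel's presentation $\Z\cong S\otimes_{S^\W}S$ says that $\Z$ is the ring of polynomials in $\lambda$ and $c$ modulo the relations $f_i(\lambda)=f_i(\lambda-c)$. Setting $\tau=0$ in Theorem \ref{thm_ring}, we obtain the following.

\begin{cor}
Let $\W$ be finite without dihedral components, and let $X$ be a Bruhat variety for $\W$. There is a linear map $M:V\to V$, defined over $\QQ$, such that
\begin{equation*}
H^*(X;\QQ)\cong\QQ[V]\big/\big(f_i(Mv)-f_i(Mv-v)\mid 1\leq i\leq n\big).
\end{equation*}
In particular $H^*(X;\QQ)$ is a complete intersection generated in degree two. It satisfies Poincar\'e duality, even if $X$ is singular.
\end{cor}

This is the form taken by the cohomology ring of a biquotient of a compact Lie group by a torus of maximal rank (cf. \cite{Es}).

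\section{Connection with Kac--Moody groups}

We first isolate the consequence of Section \ref{sec_proof} which is needed here.

\begin{cor}\label{cor_field}
Let $\W=\langle s,t,u\rangle$ be irreducible of rank three, with $3\leq m=m_{st}<\infty$. Let $\Omega$ be a lower set containing all elements of length at most $m+1$. If there is a Chevalley system on $\Omega$ over $k$, then $\cos(2\pi/m)\in k$. For $k=\QQ$ this forces $m\in\{3,4,6\}$.
\end{cor}
\begin{proof}
Proposition \ref{prop_dihedral}(2), with $N=m$, gives $2+2\cos(2\pi/m)=a_{st}a_{ts}\in k$.
\end{proof}

Suppose that a Coxeter system has a non-crystallographic irreducible component of rank at least three. Then it has an irreducible parabolic subgroup $\langle s,t,u\rangle$ of rank three with $m_{st}\notin\{2,3,4,6,\infty\}$. We call an element $w\in\langle s,t,u\rangle$ \emph{obstructed} if it lies above all elements of this subgroup of length at most $m_{st}+1$. Obstructed elements exist, since the Bruhat order is directed. The longest element of $H_3$ is one.

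\begin{proof}[Proof of Theorem \ref{thm_class}]
If (2) fails, choose an obstructed $w$. By Proposition \ref{prop_geom} and Corollary \ref{cor_field}, applied to $\langle s,t,u\rangle$, there is no Bruhat variety for $[e,w]$.

If (2) holds, then $[e,w]$ is a product of lower intervals in crystallographic and dihedral groups. Each factor has a Bruhat variety, by Example \ref{ex_schubert}. Their product, with the diagonal action of $T$, is a Bruhat variety for $[e,w]$.

The last assertion follows from the classification of finite Coxeter groups, because a Bruhat variety for $\W$ contains the Bruhat variety $X_w$ for each $[e,w]$.
\end{proof}

\begin{rem}
The same obstruction applies to the Bruhat order on a parabolic quotient $\W^J$ whenever $J$ avoids a triple $s,t,u$ as above, since $\langle s,t,u\rangle$ is then a lower set in $\W^J$. Some restriction on $J$ is necessary. The quotient of $H_3$ by $I_2(5)$ is isomorphic to the poset of Schubert cells of the ten-dimensional quadric.
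\end{rem}

In view of combinatorial invariance, one might still hope to find a geometric model for a given interval inside a Kac--Moody flag variety, in the form of an interval which does not start at the identity. This is not possible either.

\begin{theor}\label{thm_interval}
If $w$ is obstructed, then $[e,w]$ is not isomorphic to any Bruhat interval in the Weyl group of a Kac--Moody group. In particular the Bruhat order of $H_3$ is not.
\end{theor}
\begin{proof}
Suppose that $\iota:[e,w]\to[a,b]$ is an isomorphism onto an interval in such a Weyl group $\W'$. We may assume that $b$ involves all generators of $\W'$. Let $(\xi^x)$ be the Chevalley system over $\QQ$ of the Schubert variety $X_b$, for a regular dominant cocharacter $\chi$. Under the identification of $V$ with the span of the simple coroots, its moment map is $p(x)=\chi-x^{-1}\chi$ (cf. \cite[Chapter XI]{Ku}).

Let $y_i=ar_i$, $i=1,2,3$, be the atoms of $[a,b]$. Then $p(y_i)-p(a)$ is a non-zero multiple of the coroot of $r_i$. We claim that these three coroots are linearly independent.

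Otherwise the reflection subgroup $D=\langle r_1,r_2,r_3\rangle$ has all its coroots in a plane. The canonical Coxeter generators of $D$ have pairwise non-positive Cartan numbers (cf. \cite[\S5.7]{MP}). But among three coplanar positive coroots, the root belonging to the middle one pairs positively with one of the other two. So $D$ is dihedral. The directed Bruhat graph induced on $aD$ is isomorphic to that of $D$ (cf. \cite[Theorem 1.4]{Dy}). In a dihedral group, all but at most two of the edges leaving a vertex can be replaced by longer directed paths. Hence $a$ has at most two covers in $aD$. This contradiction proves the claim.

On $[e,w]$ we now define $\zeta^x=(\xi^{\iota(x)}/\xi^a)\circ\iota$. These functions satisfy (CS1). For $f\in F$, formula \eqref{eq_chev} gives
\begin{equation*}
f=f(a)+\sum_{i=1}^3\kappa_{ay_i}\big(f(y_i)-f(a)\big)\,\frac{\xi^{y_i}}{\xi^a}\qquad\text{on }[a,b].
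\end{equation*}
By the claim, the functions $f\circ\iota$, $f\in F$, therefore make up exactly the span of $1,\zeta^s,\zeta^t,\zeta^u$. So (CS2) and (CS3) pass from $\xi$ to $\zeta$. We have obtained a Chevalley system on $[e,w]$ over $\QQ$, contradicting Corollary \ref{cor_field}.
\end{proof}

\end{document}
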